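\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}

\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Tot}{Tot}

\title{On the mixed Hodge complex\\ of a weakly semistable fiber}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

A fiber of a weakly semistable morphism carries a cohomological mixed Hodge
complex, whose integral part comes from the real oriented blowing-up and
whose complex part is the relative log de Rham complex.
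This is the main theorem of Kawamata \cite[Theorem~5.2]{Kawamata}.
We give a short proof of it, with the same filtrations and the same comparison
isomorphism.
The base has any dimension, the total space may have quotient singularities,
and the boundary may have horizontal components.

We fix coordinates in \S1 and recall the filtrations in \S2.
In \S3 we split the log de Rham complex locally into ordinary de Rham
complexes.
In \S4 we join its restrictions to the strata to the topological side by
Steenbrink's complex of polynomials in logarithms.
The point is that one family of forms $dx_{k_1}/x_{k_1} \wedge \dots \wedge
dx_{k_w}/x_{k_w}$ is a basis of the local cohomology of all three complexes.
This gives the comparison isomorphism and the rational structure of the graded
pieces at the same time, and the theorem follows in \S5 (Theorem~\ref{main}).

Thus we need no structure sheaf on the real oriented blowing-up, no
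Poincar\'e lemma for such a sheaf, and no calculation of its higher direct
images.
These make up \S4 of \cite{Kawamata}.
Besides elementary sheaf theory and topology, we use only the ordinary
Poincar\'e lemma and the Hodge decomposition for projective varieties with
quotient singularities.

Varieties are complex, and sheaves are taken in the classical topology.
A sheaf on a closed subset is identified with its direct image, and
$\mathcal{F}\vert_Z$ always means the inverse image as a sheaf of abelian
groups.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Local coordinates}

Let $f: (X,B) \to (Y,C)$ be {\it weakly semistable} in the sense of
\cite[\S1]{Kawamata}.
So $(X,B)$ is a projective toroidal variety with abelian quotient
singularities, the irreducible components $B_k$ of $B$ are normal, $Y$ is
smooth and projective, $C$ is a simple normal crossing divisor, and $f$ is
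surjective, toroidal and equi-dimensional with reduced fibers.
We fix $y \in Y$ and put $E = f^{-1}(y)$.
Let $y_1, \dots, y_m$ be coordinates centered at $y$ such that
$C = \{y_1 \cdots y_s = 0\}$ near $y$.
We write $y_j$ also for $f^*y_j$.

In coordinates, the hypothesis reads as follows.
Let $x \in E$ and $R = \{k \mid x \in B_k\}$.
Then $x$ has a neighborhood $U/G$, called a {\it chart at $x$}.
Here $U$ is a polydisk centered over $x$ with coordinates $x_k$ ($k \in R$) and
$z_1, z_2, \dots$, and $G$ is a finite group without reflections which acts
diagonally on the $x_k$ and fixes the $z_a$.
The divisor $B_k$ is the image of $\{x_k = 0\}$, and
\begin{equation}\label{chart}
y_j = \prod_{k \in R_j} x_k \quad (1 \le j \le s), \qquad
y_{s+a} = z_a \quad (1 \le a \le m-s).
\end{equation}
The set $R_j$ consists of the $k \in R$ such that $B_k$ lies over
$\{y_j = 0\}$, and the $R_j$ are non-empty and disjoint.
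This is the usual toric dictionary (\cite[\S\S4, 5]{AK}).
The cone at $x$ is simplicial, and $G$ is its lattice modulo the primitive
generators of the edges.
Each edge is mapped to an edge or to $0$ by equi-dimensionality, and in the
first case the generator goes to the generator by reducedness.

Holomorphic and logarithmic forms on $U/G$, and on the quotients of coordinate
subspaces, are by definition the invariant forms upstairs
(\cite[\S1]{Steenbrink2}).
Since taking invariants is exact, we may calculate on $U$.
We put $\eta_k = dx_k/x_k$, and write $\eta_J$ for the exterior product of the
$\eta_k$ ($k \in J$) in increasing order.
These forms are closed and invariant.
As there are no reflections, two charts are locally isomorphic over $X$.
A change of charts multiplies $x_k$ by a unit, so it adds a holomorphic form to
$\eta_k$.

Let $E_1, \dots, E_l$ be the irreducible components of $E$.
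By (\ref{chart}), the branches of $E$ at $x$ correspond to the sets $N$
obtained by picking one element from each $R_j$.
The branch is the germ of $E \cap \bigcap_{k \in N} B_k$, and this intersection
is everywhere normal, again by (\ref{chart}).
Therefore each $E_i$ is a connected component of it for a unique set $N = N_i$,
and distinct branches at $x$ belong to distinct $E_i$.

The letter $I$ will denote a non-empty subset of $\{1, \dots, l\}$, and
$t = \vert I \vert - 1$.
For each $I$ we choose one $i \in I$ and write $N = N_i$.
For a set $J$ of indices disjoint from $N$, we put
\[
E_I = \bigcap_{i \in I} E_i, \qquad
E_{I,J} = E_I \cap \bigcap_{k \in J} B_k.
\]
In a chart these are quotients of coordinate subspaces on which the $x_k$
($k \in N$) vanish.
Hence they are disjoint unions, possibly empty, of projective varieties with
quotient singularities.

The {\it real oriented blowing-up} $\rho: X^{\#} \to X$ is obtained over a chart
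by replacing each $x_k$ with its polar coordinates
$(r_k, \theta_k) \in [0,1) \times S^1$ and dividing by $G$.
The group acts freely, by translations of the $\theta_k$.
So $X^{\#}$ is a compact manifold with corners whose interior is
$X \setminus B$.
A point $\bar y \in Y^{\#}$ over $y$ is a choice of angles
$\phi_1, \dots, \phi_s$.
We fix it, and denote the fiber of $X^{\#} \to Y^{\#}$ over $\bar y$ by
\[
\bar D = \{\xi \in \rho^{-1}(E) \mid \arg y_j(\xi) = \phi_j
\text{ for } 1 \le j \le s\},
\]
where $\arg y_j = \sum_{k \in R_j} \theta_k$.
We put $\bar D_I = \bar D \cap \rho^{-1}(E_I)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The two filtrations}

The integral structure given by the real oriented blowing-up goes back to
\cite{Kawamata-Namikawa}.
The filtrations below are those of \cite[\S5]{Kawamata}, and they follow the
pattern of Deligne's diagonal filtration \cite{Deligne3}.

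A {\it system} is a family $(M_I)$ of complexes of sheaves on $E$ with
compatible restriction maps $M_I \to M_{I'}$ for $I \subset I'$.
We denote by $\Tot(M_I)$ the total complex of
\[
\bigoplus_{\vert I \vert = 1} M_I \to \bigoplus_{\vert I \vert = 2} M_I \to
\cdots,
\]
where the arrows are alternating sums of restrictions.
If the system has an increasing filtration $W$, we define $W_q\Tot(M_I)$ by
taking $W_{q+t}M_I$ in place of $M_I$.
The arrows above then lower the weight, so that
\begin{equation}\label{graded}
\Gr^W_q \Tot(M_I) = \bigoplus_I (\Gr^W_{q+t}M_I)[-t].
\end{equation}
In particular, a morphism of systems which is a filtered quasi-isomorphism for
each $I$ induces a filtered quasi-isomorphism of the total complexes.

On the topological side we take the system $(R\rho_*\Z_{\bar D_I})$,
represented by Godement resolutions, with the truncation filtration
$\tau_{\le w}$.
Every quasi-isomorphism is a filtered quasi-isomorphism for $\tau$.
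Hence any other soft resolutions compatible with the restrictions give the same
object of the filtered derived category.
Since $\rho$ is proper, the construction commutes with the extension of scalars
to $\Q$ and $\C$.

On the analytic side, $\Omega^{\bullet}_{X/Y}(\log)$ is the exterior algebra of
the locally free sheaf $\Omega^1_X(\log B)/f^*\Omega^1_Y(\log C)$.
We take its quotient complexes
\[
K = \Omega^{\bullet}_{E/\C}(\log) = \Omega^{\bullet}_{X/Y}(\log) \otimes \cO_E,
\qquad K_I = \Omega^{\bullet}_{X/Y}(\log) \otimes \cO_{E_I}.
\]
The filtration by the number of log poles is defined as follows:
$W_wK_I$ is the image of the forms which are locally sums of terms
$\eta_J \wedge \omega$ with $\vert J \vert \le w$ and $\omega$ holomorphic on
$X$.
The {\it Hodge filtration} $F^p$ on $K$, $K_I$ and $\Tot(K_I)$ consists of the
forms of degree at least $p$.

\begin{Lem}\label{resolution}
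The morphism $R\rho_*\Z_{\bar D} \to \Tot(R\rho_*\Z_{\bar D_I})$ is a
quasi-isomorphism, and $(K,F) \to (\Tot(K_I),F)$ is a filtered
quasi-isomorphism.
\end{Lem}

\begin{proof}
The augmented cochain complex of a non-empty simplex is exact.
Each stalk of $0 \to \Z_{\bar D} \to \bigoplus_{\vert I \vert = 1}
\Z_{\bar D_I} \to \cdots$ is such a complex, whence the first assertion.

Since $\Omega^p_{X/Y}(\log)$ is locally free, the second assertion amounts to
the exactness of
$0 \to \cO_E \to \bigoplus_{\vert I \vert = 1} \cO_{E_I} \to \cdots$,
which we check at the center of $U$.
A germ of $\cO_E$ is a convergent series in the monomials $\mu$ which are
divisible by none of $y_1, \dots, y_m$.
Such a $\mu$ omits a variable from each $R_j$.
So the set $S(\mu)$ of the $i$ for which $\mu$ is non-zero on $E_i$ is not
empty, and $\mu$ is non-zero on $E_I$ exactly when $I \subset S(\mu)$.
Collecting the monomials with the same $S(\mu)$, we split the sequence into
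finitely many summands.
Each is a vector space tensored with the augmented complex of a simplex.
\end{proof}

\begin{Defn}
We replace $R\rho_*\Z_{\bar D}$ and $K$ by the total complexes of
Lemma~\ref{resolution}.
Their {\it weight filtrations} $W$ are those obtained from the filtered systems
$(R\rho_*\Z_{\bar D_I}, \tau)$ and $(K_I, W)$.
\end{Defn}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Local splitting}

In one variable, the log de Rham complex is the direct sum of the ordinary one
and $\C\,dx/x$.
The same calculation works on each $E_I$, and it contains the analogues of
\cite[3.1.5.2, 3.1.8]{Deligne2}.
In a chart, we regard a form on a coordinate subspace as a form on $U$ by means
of the coordinate projection.
We write $B_J = \bigcap_{k \in J} B_k$, with $B_{\emptyset} = X$.

\begin{Lem}\label{splitting}
A chart at $x \in E_I$ gives direct sum decompositions of complexes
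\[
\Omega^{\bullet}_X(\log B)_x = \bigoplus_{J \subset R}
\eta_J \wedge \Omega^{\bullet}_{B_J,x}, \qquad
K_{I,x} = \bigoplus_{J \subset R \setminus N}
\eta_J \wedge \Omega^{\bullet}_{E_{I,J},x},
\]
and $W_wK_{I,x}$ is the sum of the terms with $\vert J \vert \le w$.
\end{Lem}

\begin{proof}
We work on $U$.
In $K_I$, the relations $\sum_{k \in R_j} \eta_k = 0$ eliminate the $\eta_k$
with $k \in N$, and $dz_a = 0$ for $a \le m-s$.
The remaining $\eta_k$ and $dz_a$ are a basis of $K_I^1$.
Thus a germ of $K_I$ is uniquely a convergent series in the terms
$\mu\,\eta_{J'} \wedge dz_A$, where $\mu$ is a monomial in the coordinates of
$E_I$, $J' \subset R \setminus N$, and $dz_A$ is a product of remaining $dz_a$.
Call $J = \{k \in J' \mid x_k \nmid \mu\}$ the polar set of such a term.
Since $x_k\eta_k = dx_k$, the terms with polar set $J$ are exactly the
$\pm\eta_J \wedge \omega$, where $\omega$ is a monomial holomorphic form in the
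coordinates of $E_{I,J}$.
This gives the second decomposition.
It is compatible with $d$ and $G$, because $\eta_J$ is closed and invariant.
The first is obtained in the same way, with nothing to eliminate.

The summands with $\vert J \vert \le w$ lie in $W_w$ by definition.
Conversely, the image of a holomorphic form has only terms with empty polar
set, because $dx_k = x_k\eta_k$ vanishes in $K_I$ for $k \in N$.
Each $\eta_k$ is a linear combination of those with $k \notin N$, and
multiplication by one of the latter adds at most one element to a polar set.
Hence $W_w$ lies in the sum of these summands.
\end{proof}

\begin{Cor}\label{residue}
(1) The $\eta_J$ with $J \subset R$ are a basis of the cohomology of
$\Omega^{\bullet}_X(\log B)_x$, and those with $J \subset R \setminus N$ are a
basis of the cohomology of $K_{I,x}$.

(2) The identity $(K_I, \tau) \to (K_I, W)$ is a filtered quasi-isomorphism.

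(3) Multiplication by the $\eta_J$ defines an isomorphism on $E$
\[
\bigoplus_{\vert J \vert = w,\ J \cap N = \emptyset}
\Omega^{\bullet}_{E_{I,J}}[-w] \cong \Gr^W_w K_I,
\]
under which the forms of degree at least $p-w$ on the $E_{I,J}$ correspond to
$F^p$.
\end{Cor}

\begin{proof}
By the Poincar\'e lemma, the cohomology of the summand with index $J$ is
$\C\eta_J$.
This is (1).
A form of degree at most $w$ lies in $W_w$, so that
$\tau_{\le w}K_I \subset W_wK_I$.
The cohomology of the stalks of both complexes has as a basis the $\eta_J$ with
$J \subset R \setminus N$ and $\vert J \vert \le w$, whence (2).

Let $\omega$ be a holomorphic form on $X$ and $\vert J \vert = w$.
A term of $\omega$ which involves $x_k$ or $dx_k$ for some $k \in J$ contributes
to $\eta_J \wedge \omega$ an element of $W_{w-1}$.
So the class of $\eta_J \wedge \omega$ in $\Gr^W_wK_I$ depends only on the
restriction of $\omega$ to $E_{I,J}$.
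It does not depend on the chart, since the $\eta_k$ change by holomorphic
forms.
Thus the map in (3) is globally defined, and it is bijective by
Lemma~\ref{splitting}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Comparison isomorphism}

The comparison in \cite{Kawamata} rests on the structure sheaf of
\cite{Kato-Nakayama}.
We use instead the older device of adjoining only the logarithms of the
coordinates of the base.
It is due to Steenbrink \cite[\S2]{Steenbrink1} in the case of one variable.
The closest later work is that of Fujisawa \cite{Fujisawa1}, \cite{Fujisawa2},
who puts weight and Hodge filtrations on a \v{C}ech complex containing these
logarithms, and obtains the rational structure from Koszul complexes as in
\cite{Steenbrink3} and \cite{Fujisawa-Nakayama}.
Here the auxiliary complex needs no filtration other than $\tau$, and the
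rational structure is read off from periods on a torus.

Let $\cA^{\bullet}$ be the direct image on $X^{\#}$ of the complex of
$\C$-valued $C^{\infty}$ forms on the interior $X \setminus B$.
Each point of $X^{\#}$ has arbitrarily small neighborhoods whose intersections
with the interior are contractible.
So $\cA^{\bullet}$ is a resolution of $\C_{X^{\#}}$.
Its terms are modules over the $C^{\infty}$ functions on $X^{\#}$, so they are
soft, and so are their restrictions to closed subsets.

\begin{Defn}
We define two systems by
\[
\Psi_I = \rho_*(\cA^{\bullet}\vert_{\bar D_I}), \qquad
L_I = \Omega^{\bullet}_X(\log B)\vert_{E_I} \otimes_{\C} \C[u_1, \dots, u_s],
\]
where the $u_j$ are variables of degree $0$ with $du_j = dy_j/y_j$.
\end{Defn}

The system $(\Psi_I)$ represents $(R\rho_*\C_{\bar D_I})$.
For $1 \le j \le s$, we fix a branch of $\log y_j$ on the sector
$\vert \arg y_j - \phi_j \vert < \pi$ and any constant $c_j$.
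Then $\log y_j - c_j$ is a section of $\cA^0$ near $\bar D$, and we have
morphisms of systems
\begin{equation}\label{bridge}
\Psi_I \xleftarrow{\ u_j \mapsto \log y_j - c_j\ } L_I
\xrightarrow{\ u_j \mapsto 0\ } K_I.
\end{equation}
On logarithmic forms, the left arrow is the restriction to $X \setminus B$ and
the right arrow is the quotient map.
The latter commutes with $d$ because $dy_j/y_j = 0$ in $K_I$.

\begin{Prop}\label{basis}
Let $x \in E_I$.
The $\eta_J$ with $J \subset R \setminus N$ are a basis of the cohomology of
each of $\Psi_{I,x}$, $L_{I,x}$ and $K_{I,x}$.
Moreover, the $(2\pi\sqrt{-1})^{-w}\eta_J$ with $\vert J \vert = w$ are a basis
of the rational subspace $(R^w\rho_*\Q_{\bar D_I})_x$ of $H^w(\Psi_{I,x})$.
\end{Prop}

\begin{proof}
For $K_{I,x}$ this is Corollary~\ref{residue}~(1).

Let $\Lambda$ be the exterior algebra on all the $\eta_k$ ($k \in R$).
Since $du_j = \sum_{k \in R_j} \eta_k$, the polynomials $\Lambda[u]$ form a
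subcomplex of $L_{I,x}$.
We filter both complexes by the degree in $u$.
On the graded pieces, the inclusion is a sum of copies of
$\Lambda \to \Omega^{\bullet}_X(\log B)_x$, which is a quasi-isomorphism by
Corollary~\ref{residue}~(1).
Hence so is $\Lambda[u] \to L_{I,x}$.
Now the $du_j$ and the $\eta_k$ ($k \in R \setminus N$) are another basis of
$\Lambda^1$.
Therefore $\Lambda[u]$ is the tensor product of the exterior algebra on these
$\eta_k$ with the polynomial de Rham complex in $u$, whose cohomology is $\C$.
This proves the assertion for $L_{I,x}$.

Since $\rho$ is proper, $\Psi_{I,x}$ is the direct limit of the
$\cA^{\bullet}(V)$ over the neighborhoods $V$ of
$T = \bar D \cap \rho^{-1}(x)$ in $X^{\#}$.
We may take for $V$ the sets
\[
r_k < \epsilon, \qquad \vert z_a \vert < \epsilon, \qquad
\vert \arg y_j - \phi_j \vert < \epsilon.
\]
By (\ref{chart}), we can use the $\arg y_j$ as coordinates in place of the
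$\theta_k$ ($k \in N$).
The group $G$ translates the other $\theta_k$ and fixes all remaining
coordinates.
Thus $V$ and its intersection with the interior are products of convex sets
with the torus $T = (S^1)^{R \setminus N}/G$.
By de Rham's theorem, the cohomology of $\cA^{\bullet}(V)$ is $H^*(T,\C)$, and
$H^*(T,\Q)$ is the exterior algebra on the classes $d\theta_k/2\pi$
($k \in R \setminus N$).
It remains to note that $\eta_k = d\log r_k + \sqrt{-1}\,d\theta_k$ is
cohomologous to $\sqrt{-1}\,d\theta_k$.
\end{proof}

Both arrows in (\ref{bridge}) send $\eta_J$ to $\eta_J$, so they are
quasi-isomorphisms.
Together with Corollary~\ref{residue}~(2), we obtain filtered
quasi-isomorphisms of systems
\begin{equation}\label{chain}
(\Psi_I, \tau) \leftarrow (L_I, \tau) \to (K_I, W).
\end{equation}
Passing to the total complexes, we get the {\it comparison isomorphism}
\[
\alpha: (R\rho_*\C_{\bar D}, W) \cong (\Omega^{\bullet}_{E/\C}(\log), W)
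\]
in the filtered derived category.
It does not involve the choice of the sets $N$.

\begin{Rem}
Although we do not use this, $\alpha$ is the isomorphism of
\cite[Proposition~5.3]{Kawamata}.
That one is induced by
$\C_{\bar D_I} \to \Omega^{\bullet}_{\bar D_I} \leftarrow \rho^{-1}K_I$.
The middle term is a quotient, in which $\log y_j = c_j$, of the complex
$\Omega^{\bullet}_{X^{\#}}$ of logarithmic forms with coefficients polynomial in
the $\log x_k$.
Our map $\rho^{-1}L_I \to \cA^{\bullet}\vert_{\bar D_I}$ factors through
$\Omega^{\bullet}_{X^{\#}}\vert_{\bar D_I}$.
The resulting map to $\Omega^{\bullet}_{\bar D_I}$ kills the $u_j$, so it is the
composite $\rho^{-1}L_I \to \rho^{-1}K_I \to \Omega^{\bullet}_{\bar D_I}$.
The maps from $\Omega^{\bullet}_{X^{\#}}$ to $\cA^{\bullet}$ and to
$\Omega^{\bullet}_{\bar D_I}$ are the identity on constants, so the two
isomorphisms agree.
\end{Rem}

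%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Purity of the graded pieces}

We recall the conditions for our data to be a {\it cohomological mixed Hodge
complex} (\cite[8.1.6]{Deligne3}).
The integral cohomology must be finitely generated.
For each $q$, the spectral sequence of $F$ for $H^*(E, \Gr^W_q)$ must
degenerate at $E_1$, and $F$ must define a Hodge structure of weight $n+q$ on
$H^n(E, \Gr^W_q)$, for the rational structure given by $\alpha$.

We use the Hodge theorem in the following form
(\cite[Theorem~1.12]{Steenbrink2}, \cite[\S2.5]{Peters-Steenbrink}).
If $Z$ is a projective variety with quotient singularities, then the spectral
sequence $H^b(Z, \Omega^a_Z) \Rightarrow H^{a+b}(Z, \C)$ degenerates at $E_1$,
and its filtration is a Hodge structure of weight $n$ on $H^n(Z, \Q)$.

\begin{Thm}[{Kawamata \cite[Theorem~5.2]{Kawamata}}]\label{main}
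Let $f$ be weakly semistable, and let $y \in Y$ and $\bar y$ be arbitrary.
Then
\[
\{(R\rho_*\Z_{\bar D}, W),\ (\Omega^{\bullet}_{E/\C}(\log), W, F),\ \alpha\}
\]
is a cohomological mixed Hodge complex on $E = f^{-1}(y)$.
\end{Thm}

\begin{proof}
The space $\bar D$ is compact and semi-analytic, so it has a finite
triangulation and $H^*(\bar D, \Z)$ is finitely generated.

By Corollary~\ref{residue}~(3), the graded piece of degree $w$ of (\ref{chain})
is an isomorphism
\[
R^w\rho_*\C_{\bar D_I}[-w] \cong
\bigoplus_{\vert J \vert = w,\ J \cap N = \emptyset}
\Omega^{\bullet}_{E_{I,J}}[-w].
\]
Both sides have only one non-zero cohomology sheaf, so it is determined by its
effect on that sheaf.
At each point, it sends the class of $\eta_J$ to the function $1$ on $E_{I,J}$.
By Proposition~\ref{basis}, it therefore carries $R^w\rho_*\Q_{\bar D_I}$ onto
$\bigoplus_J (2\pi\sqrt{-1})^{-w}\Q_{E_{I,J}}$.
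Since $F$ is shifted by $w$, the graded piece is the sum of the usual Hodge
complexes of the $E_{I,J}$, with the shift $[-w]$ and the Tate twist $(-w)$.

We put $w = q+t$ and apply (\ref{graded}), which is compatible with $F$ and
$\alpha$.
By the Hodge theorem, the spectral sequence of $F$ for $\Gr^W_q$ degenerates at
$E_1$, and
\[
H^n(E, \Gr^W_q R\rho_*\Q_{\bar D}) \cong
\bigoplus_I \ \bigoplus_{\vert J \vert = q+t,\ J \cap N = \emptyset}
H^{n-q-2t}(E_{I,J}, \Q)(-q-t)
\]
compatibly with $F$.
Each summand is a Hodge structure of weight $(n-q-2t) + 2(q+t) = n+q$.
\end{proof}

For a cohomological mixed Hodge complex, the spectral sequences of $W$ and $F$
degenerate at $E_2$ and $E_1$ respectively, and the cohomology has a mixed Hodge
structure (\cite[8.1.9]{Deligne3}).
In view of Lemma~\ref{resolution}, we recover \cite[Corollary~5.7]{Kawamata}:

\begin{Cor}
The groups $H^n(\bar D, \Z)$ carry mixed Hodge structures.
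The weight spectral sequence degenerates at $E_2$, and
\[
E_1^{p,q} = H^q(E, \Omega^p_{E/\C}(\log)) \Rightarrow H^{p+q}(\bar D, \C)
\]
degenerates at $E_1$.
\end{Cor}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
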